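\documentclass{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\def\FF{\mathbb F}
\def\rank{\mathop{\mathrm{rank}}\nolimits}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\bb{{\bf b}}\def\ee{{\bf e}}\def\uu{{\bf u}}\def\vv{{\bf v}}
\def\xx{{\bf x}}\def\yy{{\bf y}}\def\jj{{\bf j}}
\newcommand{\mm}[2]{\mbox{\underline{#1}~#2}}
\newcommand{\up}[2]{#1{\uparrow}#2}
\newcommand{\dn}[2]{#1{\downarrow}#2}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\begin{frontmatter}

\title{Hamiltonicity of Coxeter-like and Petersen-like graphs over all finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n$ be the graph on the invertible $n\times n$ symmetric, or hermitian, matrices over a finite field, two matrices being adjacent if their difference has rank one. The Coxeter graph and the Petersen graph both arise in this way. In 2015, Orel asked whether the larger members of their two families have Hamiltonian cycles. We prove that they all do. More generally, for every $n$ and every finite field, $G_n$ is Hamilton-connected unless it is the claw, the Petersen graph, or the Coxeter graph. Over a fixed field, a Hamiltonian path with prescribed ends can be generated with delay and memory polynomial in $n$. The proofs are elementary and can be checked without a computer. An application to binary self-dual codes is given.
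\end{abstract}

\end{frontmatter}

\section{Introduction}

If two matrices are declared adjacent when their difference has rank one, then the symmetric and the hermitian matrices over a finite field form two of the classical graphs of algebraic combinatorics~\cite{BCN}. These are Cayley graphs of abelian groups, so their Hamiltonian paths are well understood~\cite{ChenQuimpo}. The situation changes once the singular matrices are deleted, since translations no longer act. The resulting graphs were studied by Orel in connection with adjacency preservers and cores~\cite{OrelLAA,OrelEJC}. For binary symmetric matrices, their distance function was determined by Orel and Vi\v{s}nji\'c~\cite{OV}.

Much of the interest in these graphs comes from a problem of Lov\'asz~\cite{Lovasz}. Only five connected vertex-transitive graphs with at least two vertices and no Hamiltonian cycle are known: $K_2$, the Petersen graph, the Coxeter graph, and the truncations of the last two. Let $\Gamma_n$ be the graph on the invertible symmetric $n\times n$ matrices over $\FF_2$, and let $\Pi_n$ be the graph on the invertible hermitian $n\times n$ matrices over $\FF_4$. Orel~\cite{OrelEJC} observed that $\Gamma_3$ is the Coxeter graph and $\Pi_2$ is the Petersen graph. The graphs $\Pi_n$, and $\Gamma_n$ for odd $n$, are vertex-transitive, so these families are a natural place to look for further exceptions. He posed the problem of whether their larger members are Hamiltonian. The problem is one of the stated motivations of~\cite{OV}, where it is left open. As far as we know, it has been settled only for a few of the smallest graphs, which are within reach of a computer search (cf.~\cite{OrelEJC}).

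General results do not resolve it. Ma and Zhao~\cite{MaZhao} proved that a connected vertex-transitive graph has a cycle through a constant proportion of its vertices, and through almost all of them if the degree is large. Spanning cycles are known to exist in large dense vertex-transitive graphs~\cite{CHM} and in expanders~\cite{BJ,DMMPS}. The closest result of this kind is due to Brada\v{c} and Janzer~\cite{BJ}. A $d$-regular graph on sufficiently many vertices $N$, whose nontrivial eigenvalues are at most $(1-\delta)d$ in absolute value, is Hamiltonian if $d\geq(\delta^{-1}\log N)^{10^9}$. Given suitable eigenvalue bounds, this would cover the regular members of the two families for very large $n$. It says nothing about moderate $n$, and for even $n$ the graph $\Gamma_n$ is not regular: its degrees are $2^{n-1}-1$ and $2^n-1$. For the other well-known generalization of the Petersen graph, the Kneser graphs, the complete answer required a separate argument~\cite{MMN}.

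In this paper, we solve Orel's problem for all $n$. We prove the stronger statement that any two vertices are the ends of a Hamiltonian path, and we prove it for symmetric and hermitian matrices over every finite field. Apart from the claw $\Gamma_2$, the Petersen and Coxeter graphs are the only exceptions. The construction also gives an efficient Gray code in the sense of~\cite{Mutze}.

The proof sorts the matrices by their last column. Some of the classes are copies of the graph for $n-1$. The others split into copies of the Cartesian product of the graph for $n-2$ with a complete graph. Such a product is Hamilton-connected even if its first factor is the Petersen or the Coxeter graph, so the exceptions do not propagate. The graphs $\Gamma_4$ and $\Pi_3$ do contain the exceptional graphs as classes, and they need separate constructions. Joining Hamilton-connected parts is a standard device. It appears in~\cite{ChenQuimpo}, and Gregor, Hoang, Merino, and Mi\v{c}ka~\cite{GHMM} used an induction of this type to list all invertible matrices by row operations. For $\Gamma_4$ and $\Pi_3$ we use two other standard devices, lifting a cycle from a quotient~\cite{Alspach} and P\'osa's rotations~\cite{Posa}.

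The main results are stated in Section~\ref{s2}. Sections~\ref{s3} and~\ref{s4} contain lemmas on matrices and on paths, respectively. The graphs $\Gamma_4$ and $\Pi_3$ are treated in Sections~\ref{s5} and~\ref{s6}. Theorems~\ref{main} and~\ref{gray} are proved in Sections~\ref{s7} and~\ref{s8}. Section~\ref{s9} translates the binary case into a statement on self-dual codes.

\section{Notation and the main results}\label{s2}

Let $\FF$ be a finite field with an automorphism $a\mapsto\bar a$ whose square is the identity. The automorphism itself may be the identity. Its fixed field is $\FF_q$, so $|\FF|\in\{q,q^2\}$. Column vectors are written in bold, and $\ee_1,\ee_2,\ldots$ is the standard basis. For a matrix $A$, let $A^*=\bar A^{\top}$. Let $H_n$ be the set of all $n\times n$ matrices over $\FF$ with $A^*=A$. These are the symmetric matrices if $|\FF|=q$ and the hermitian matrices if $|\FF|=q^2$. The matrices of rank one in $H_n$ are the matrices $s\xx\xx^*$ with $0\neq s\in\FF_q$ and $\xx\neq0$.

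The graph $G_n$ has the invertible members of $H_n$ as vertices, and $A\sim B$ if $\rank(A-B)=1$. Every \emph{congruence} $A\mapsto PAP^*$, with $P$ invertible, is an automorphism of $G_n$. For $q=2$, we have $G_n=\Gamma_n$ if $\FF=\FF_2$ and $G_n=\Pi_n$ if $\FF=\FF_4$. A graph is \emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamiltonian path. The Cartesian product of graphs is denoted by $X\square Y$.

\begin{thm}\label{main}
For every finite field and every $n\geq1$, the graph $G_n$ is Hamilton-connected, with exactly three exceptions: the claw $\Gamma_2=K_{1,3}$, the Coxeter graph $\Gamma_3$, and the Petersen graph $\Pi_2$.
\end{thm}

The three exceptions have no Hamiltonian cycle (see~\cite{Tutte} for the Coxeter graph). In a Hamilton-connected graph with at least three vertices, every edge lies on a Hamiltonian cycle. Hence, Theorem~\ref{main} answers Orel's question.

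\begin{cor}
The graph $\Gamma_n$ has a Hamiltonian cycle if and only if $n\geq4$. The graph $\Pi_n$ has a Hamiltonian cycle if and only if $n\geq3$. If $q\geq3$, then $G_n$ has a Hamiltonian cycle for all $n\geq2$.
\end{cor}

The number of vertices of $G_n$ is exponential in $n^2$, but the paths can be produced one vertex at a time.

\begin{thm}\label{gray}
Fix the field and its automorphism. There is an algorithm that, given distinct vertices $A,B$ of a nonexceptional graph $G_n$, prints in order the vertices of a Hamiltonian path from $A$ to $B$. Its memory, and the time it needs for each next vertex, are polynomial in $n$.
\end{thm}

\section{Auxiliary results on matrices}\label{s3}

We use two standard identities, valid for invertible $A$ and nonzero $c$:
\begin{align}
\label{det1}\det(A+s\xx\xx^*)&=(1+s\xx^*A^{-1}\xx)\det A,\\
\label{det2}\det\begin{pmatrix}D&\bb\\ \bb^*&c\end{pmatrix}&=c\det(D-c^{-1}\bb\bb^*).
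\end{align}
Let $n\geq2$, $\bb\in\FF^{n-1}$, $c\in\FF_q$, and $(\bb,c)\neq(0,0)$. The \emph{fibre} $F(\bb,c)$ consists of the vertices of $G_n$ that have the form shown on the left of~\eqref{det2}. It is \emph{isotropic} if $c=0$ and \emph{anisotropic} otherwise. The fibres partition $G_n$.

If $A\neq B$, choose an invertible $P$ with $(A-B)P^*\ee_n\neq0$. Then $PAP^*$ and $PBP^*$ have different last columns. Therefore,
\begin{equation}\label{sep}
\textit{any two distinct vertices are sent to different fibres by some congruence.}
\end{equation}

\begin{lemma}\label{fibres}
Let $n\geq3$, and let $n\geq4$ if $q=2$. Each anisotropic fibre induces a copy of $G_{n-1}$. Each isotropic fibre can be partitioned into $|\FF|^{n-2}$ sets, called \emph{cells}, with the following properties.
\begin{enumerate}
\item[(i)] Each cell is spanned by a copy of $G_{n-2}\square K_q$.
\item[(ii)] Any two cells of the same fibre are joined by three disjoint edges.
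\item[(iii)] Any cell and any anisotropic fibre are joined by three disjoint edges.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{det2}, the map $D\mapsto D-c^{-1}\bb\bb^*$ identifies an anisotropic fibre with $G_{n-1}$. The congruence given by $P\oplus1$ sends $F(\bb,c)$ to $F(P\bb,c)$. So it suffices to define the cells, and to prove (i)--(iii), for the fibre $F(\ee,0)$ where $\ee=\ee_{n-1}$. Write
$$A(C,\uu,t)=\begin{pmatrix}C&\uu&0\\ \uu^*&t&1\\ 0&1&0\end{pmatrix}\qquad(C\in H_{n-2},\ \uu\in\FF^{n-2},\ t\in\FF_q).$$
The determinant is $-\det C$. Hence, $F(\ee,0)$ consists of those $A(C,\uu,t)$ with $C$ invertible. The cells are obtained by fixing $\uu$. Changing only $t$, or changing only $C$ by a matrix of rank one, gives an edge. This proves (i).

(ii) Let $\uu\neq\uu'$ and $\xx=\uu'-\uu$. For $0\neq s\in\FF_q$, let $\yy\in\FF^n$ be the vector with blocks $\xx,s^{-1},0$. Then
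$$A(C,\uu,t)+s\yy\yy^*=A(C+s\xx\xx^*,\uu',t+s^{-1}).$$
For fixed $s$, each $C$ such that $C$ and $C+s\xx\xx^*$ are invertible gives $q$ edges between the two cells, and all these edges are disjoint. If $q\geq3$, take $C=I$. A suitable $s$ exists by~\eqref{det1}. If $q=2$, take $s=1$ and an invertible $P$ with $P\ee_1=\xx$. Both matrices
$$C=P\left(\begin{pmatrix}\varepsilon&1\\1&0\end{pmatrix}\oplus I_{n-4}\right)P^*\qquad(\varepsilon\in\{0,1\})$$
are suitable, which gives four edges.

(iii) Let $c\neq0$, let $\yy$ have blocks $\bb-\ee,c$, and put $R=c^{-1}\yy\yy^*$. The last column of $A(C,\uu,t)+R$ has blocks $\bb,c$. By~\eqref{det2}, this matrix is invertible if and only if
$$\begin{pmatrix}C&\uu\\ \uu^*&t\end{pmatrix}+c^{-1}(\ee\ee^*-\bb\ee^*-\ee\bb^*)$$
is invertible. The second summand vanishes outside its last row and column. So the determinant of the sum is $t\det C+\kappa$ where $\kappa$ does not depend on $t$. For each invertible $C$, it is nonzero for at least $q-1$ values of $t$. Translation by $R$ therefore gives at least $(q-1)|G_{n-2}|\geq3$ disjoint edges from the cell to $F(\bb,c)$.
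\end{proof}

The next lemma is a small case of Gow's description of the orbits on pairs of hermitian forms~\cite{Gow}. We give a direct proof.

\begin{lemma}\label{orbits}
Each unordered pair $\{A,B\}$ of distinct vertices of $\Pi_3$ is of one of the following types, and any two pairs of the same type are congruent.
\begin{enumerate}
\item[(a)] $\rank(A-B)=1$.
\item[(b)] $B=A+\xx\xx^*+\yy\yy^*$ with $\xx,\yy$ independent, and exactly one of the matrices $A+\xx\xx^*$, $A+\yy\yy^*$ is invertible.
\item[(c)] $B=A+\xx\xx^*+\yy\yy^*$ with $\xx,\yy$ independent, and neither is invertible.
\item[(d)] $\rank(A-B)=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A hermitian matrix of rank $r$ over $\FF_4$ is a sum $\sum_{i=1}^r\xx_i\xx_i^*$ with independent $\xx_i$, and all invertible ones are congruent. By Witt's extension theorem~\cite{Taylor}, the pair $(A,A+\sum_i\xx_i\xx_i^*)$ is determined up to congruence by the Gram matrix $[\xx_i^*A^{-1}\xx_j]$.

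If $r=1$, the Gram matrix is zero by~\eqref{det1}. Let $r=2$, and put $\alpha=\xx^*A^{-1}\xx$, $\beta=\yy^*A^{-1}\yy$, $\gamma=\xx^*A^{-1}\yy$. Then
$$1=\det B=(1+\alpha)(1+\beta)+\gamma\bar\gamma.$$
If $\alpha=\beta=0$, then $\gamma=0$. This is impossible, since a nondegenerate space of dimension three has no totally isotropic subspace of dimension two. Hence, $\gamma\neq0$, and we can scale $\yy$ to get $\gamma=1$. By~\eqref{det1}, the case $\{\alpha,\beta\}=\{0,1\}$ is type (b), and the case $\alpha=\beta=1$ is type (c).

Let $r=3$ and $T=A^{-1}B$. The characteristic polynomial $\det(\lambda A+B)$ of $T$ has coefficients in $\FF_2$ and no root in $\FF_2$. After possibly exchanging $A$ and $B$, it equals $\lambda^3+\lambda+1$, which is irreducible over $\FF_4$. So for any $\vv\neq0$, the matrix $P$ with columns $\vv,T\vv,T^2\vv$ is invertible. Each $AT^k$ is hermitian, so $h_k=\vv^*AT^k\vv\in\FF_2$. Since $T^*A=AT$,
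$$P^*AP=[h_{i+j}]_{i,j=0}^2,\qquad P^*BP=[h_{i+j+1}]_{i,j=0}^2.$$
The sequence $(h_k)$ is a nonzero solution of $h_{k+3}=h_{k+1}+h_k$. The seven nonzero binary solutions are the shifts of one sequence of period seven. Replacing $\vv$ by $T\vv$ shifts $(h_k)$ by two places. Hence, we can achieve $(h_0,h_1,h_2)=(0,0,1)$, which determines both matrices.
\end{proof}

\section{Auxiliary results on paths}\label{s4}

\begin{lemma}\label{chain}
Let the vertices of a graph be partitioned into sets $X_1,\ldots,X_k$, $k\geq2$, that induce Hamilton-connected subgraphs. Suppose that each $X_i$ is joined to $X_{i+1}$ by two disjoint edges, and that some $X_j$ is joined to $X_{j+1}$ by three. Then any $u\in X_1$ and $v\in X_k$ are the ends of a Hamiltonian path.
\end{lemma}

\begin{proof}
Start at $u$. Having entered $X_i$ with $i<j$, choose an edge to $X_{i+1}$ that avoids the entry vertex, traverse $X_i$, and leave along that edge. Proceed backwards from $v$ in the same way until $X_{j+1}$ is entered. One of the three edges between $X_j$ and $X_{j+1}$ avoids both entry vertices. Use it to join the two paths after traversing these two sets.
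\end{proof}

\begin{lemma}\label{join}
Let $1\leq r<p<rm$. Take $r$ disjoint copies of $K_m$ and $p$ further vertices, each adjacent to all vertices of these cliques. The resulting graph is Hamilton-connected.
\end{lemma}

\begin{proof}
Let $u,v$ be the prescribed ends, and let $e\in\{0,1,2\}$ of them lie in the cliques. List the $rm$ clique vertices in groups, one clique after another. If $u$ is among them, put it first. If $v$ is among them, put it last, and make it a group of its own if it shares a clique with $u$. There are at most $r$ groups if $e\leq1$, and at most $r+1$ if $e=2$. So the number $p-1+e$ lies between the number of groups and $rm$. Cut the list at all boundaries between groups, and at the earliest other places, to obtain $p-1+e$ nonempty runs. Let these runs alternate with the $p$ further vertices, starting at $u$ and ending at $v$.
\end{proof}

\begin{lemma}\label{product}
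If $X$ is Hamilton-connected with at least three vertices and $k\geq2$, then $X\square K_k$ is Hamilton-connected.
\end{lemma}

\begin{proof}
Call the $k$ copies of $X$ layers. For ends in different layers, apply Lemma~\ref{chain}. For ends $(x,i)$ and $(y,i)$, follow a Hamiltonian path of layer $i$ from $x$ towards $y$, and stop at its penultimate vertex $z$. Then cover the other layers by a path from a copy of $z$ to a copy of $y$. This is possible by assumption if $k=2$, and by Lemma~\ref{chain} if $k\geq3$. Finish at $(y,i)$.
\end{proof}

\begin{lemma}\label{prism}
If $X$ is the Petersen graph or the Coxeter graph, then $X\square K_2$ is Hamilton-connected.
\end{lemma}

\begin{proof}
Both graphs are cubic and distance-transitive, with girth at least five~\cite{BCN}. In both, any two distinct nonadjacent vertices are the ends of a Hamiltonian path~\cite{ClarkEntringer}. We recall why. The Petersen graph has diameter two and a Hamiltonian path, whose ends cannot be adjacent. The Coxeter graph has diameter four. Its vertices are $a_i,b_i,c_i,d_i$ for $i\in\mathbb Z_7$, where $a_i\sim a_{i+1}$, $b_i\sim b_{i+2}$, $c_i\sim c_{i+3}$, and $d_i\sim a_i,b_i,c_i$. The Hamiltonian path
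$$d_0a_0a_1a_2d_2c_2c_5c_1d_1b_1b_3d_3a_3a_4d_4c_4c_0c_3c_6d_6b_6b_4b_2b_0b_5d_5a_5a_6$$
has ends at distance two. Replacing the edge $d_6b_6$ by $d_6a_6$ moves the end to $b_6$, at distance four from $d_0$. Replacing then $b_1b_3$ by $b_1b_6$ moves it to $b_3$, at distance three.

To join $(x,0)$ to $(y,1)$, choose $w$ that is neither equal nor adjacent to $x$ or $y$. This excludes at most eight vertices. Traverse layer $0$ from $x$ to $w$, and layer $1$ from $w$ to $y$.

To join $(x,0)$ to $(y,0)$, use the girth to choose a neighbour $w$ of $y$ that is neither equal nor adjacent to $x$. Take a Hamiltonian path $x,\ldots,z,y,\ldots,w$ of $X$, where possibly $z=x$. The vertices $z,w$ are distinct neighbours of $y$, so they are nonadjacent. Follow $x,\ldots,z$ in layer $0$, traverse layer $1$ from $z$ to $w$, and follow $w,\ldots,y$ in layer $0$.
\end{proof}

The following notation is used in the next two sections. Given a Hamiltonian cycle with vertices indexed cyclically, $\up ij$ denotes its subpath with indices $i,i+1,\ldots,j$, and $\dn ij$ the subpath with indices $i,i-1,\ldots,j$. A list of such subpaths describes a Hamiltonian path if they partition the vertices and the last vertex of each is adjacent to the first vertex of the next.

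\section{The graph $\Gamma_4$}\label{s5}

We first describe $\Gamma_4$ without matrices, using the classical isomorphism $O_6^+(2)\cong S_8$ (see~\cite{Taylor}). In this section, a \emph{pair} is a two-element subset of $\{0,1,\ldots,7\}$. A \emph{matching} is a partition of this set into four pairs. A \emph{marked matching} $(E,M)$ is a matching $M$ together with a pair $E\in M$.

\begin{lemma}\label{model4}
The graph $\Gamma_4$ is isomorphic to the graph on the $28$ pairs and the $420$ marked matchings with the following edges:
\begin{itemize}
\item $E\sim(E,M)$ for every marked matching $(E,M)$;
\item $(E,M)\sim(E',M')$ whenever $E\neq E'$, $M\neq M'$, and $E,E'\in M\cap M'$.
\end{itemize}
\end{lemma}

\begin{proof}
The alternate binary $4\times4$ matrices, with the Pfaffian, form a hyperbolic quadratic space of dimension six. The even subsets $S$ of $\{0,\ldots,7\}$ modulo complementation, with the form $|S|/2\bmod2$, form a nondegenerate quadratic space of dimension six. Its nonsingular vectors are the $28$ pairs, so it is hyperbolic too. Fix an isometry. It identifies the invertible alternate matrices with the pairs, and two distinct pairs are orthogonal if and only if they are disjoint.

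Each symmetric matrix can be written uniquely as $E+\xx\xx^{\top}$ with $E$ alternate; here $\xx$ is its diagonal. If $E$ is invertible, then $E^{-1}$ is alternate, and the sum is invertible by~\eqref{det1}. Otherwise $\rank E\leq2$, and the sum is singular. Put $\xx\circ\yy=\xx\yy^{\top}+\yy\xx^{\top}$. Comparing diagonals shows that
\begin{equation}\label{adj4}
E+\xx\xx^{\top}\sim E'+\yy\yy^{\top}\quad\Longleftrightarrow\quad\xx\neq\yy\ \text{ and }\ E+E'=\xx\circ\yy.
\end{equation}

For $\xx\neq0$, the space $W_{\xx}=\{\xx\circ\yy:\yy\in\FF_2^4\}$ is totally singular of dimension three, so $W_{\xx}^{\perp}=W_{\xx}$. For distinct nonzero $\xx,\yy$ we have $W_{\xx}\cap W_{\yy}=\langle\xx\circ\yy\rangle$. Given a pair $E$, let $M(E,\xx)$ be the set of nonsingular vectors in $E+W_{\xx}$. It equals $E+(W_{\xx}\cap E^{\perp})$, so it consists of four mutually orthogonal vectors. Thus, it is a matching that contains $E$. It determines the two-dimensional space $W_{\xx}\cap E^{\perp}$, and hence $\xx$. So $\xx\mapsto M(E,\xx)$ is a bijection onto the $15$ matchings that contain $E$.

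Send $E$ to $E$, and send $E+\xx\xx^{\top}$ to $(E,M(E,\xx))$ for $\xx\neq0$. If $\xx=0$, then~\eqref{adj4} gives the edges of the first kind. Let $\xx,\yy\neq0$. Then~\eqref{adj4} holds if and only if $\xx\neq\yy$ and $0\neq E+E'\in W_{\xx}\cap W_{\yy}$. The last condition says that $E,E'$ are distinct members of both $M(E,\xx)$ and $M(E',\yy)$. In that case $M(E,\xx)=M(E',\xx)$, so the two matchings differ exactly when $\xx\neq\yy$.
\end{proof}

\begin{prop}\label{gamma4}
The graph $\Gamma_4$ is Hamilton-connected.
\end{prop}

\begin{proof}
The group $S_8$ acts on the graph of Lemma~\ref{model4}. We write a marked matching as its four pairs, with the marked one underlined.

\smallskip\noindent{\bf Step 1.} We construct a Hamiltonian cycle.

Let $\rho$ be the permutation $(0\,1\,2\,3\,4\,5\,6)$. It has four orbits on pairs, represented by $25$, $05$, $06$, $07$. Each marked matching has a unique image under $\langle\rho\rangle$ whose matching contains $07$. The other three pairs of that image form one of the following lists.
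\begin{center}\small
\begin{tabular}{lllll}
a: 12 34 56& b: 12 35 46& c: 12 36 45& d: 13 24 56& e: 13 25 46\\
f: 13 26 45& g: 14 23 56& h: 14 25 36& i: 14 26 35& j: 15 23 46\\
k: 15 24 36& l: 15 26 34& m: 16 23 45& n: 16 24 35& o: 16 25 34
\end{tabular}
\end{center}
We label the orbit by the letter of the list and the position $1$, $2$, or $3$ of the marked pair in it. The position is $0$ if $07$ is marked.

Table~\ref{t1} contains one vertex $v_i$ from each of the $64$ orbits. Consecutive entries are adjacent, and $v_{63}$ is adjacent to $\rho^2v_0=\mm{04}{27 36 15}$. Hence, the rule $v_{i+64}=\rho^2v_i$ defines a Hamiltonian cycle $(v_i)_{i\in\mathbb Z_{448}}$.

\begin{table}[ht]
\centering\footnotesize\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{|rll|rll|rll|rll|}
\hline
0&\mm{25}{14 36 07}&h2&16&\mm{56}{04 23 17}&c3&32&\mm{24}{13 06 57}&b3&48&\mm{07}{12 35 46}&b0\\
1&25&&17&\mm{23}{56 14 07}&g2&33&\mm{06}{24 35 17}&d3&49&\mm{12}{07 34 56}&a1\\
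2&\mm{25}{14 06 37}&l2&18&\mm{14}{23 06 57}&c2&34&06&&50&\mm{07}{12 36 45}&c0\\
3&\mm{06}{25 34 17}&g3&19&\mm{23}{14 05 67}&o3&35&\mm{06}{35 14 27}&f3&51&07&\\
4&\mm{34}{06 12 57}&a3&20&\mm{67}{23 04 15}&l0&36&\mm{35}{06 24 17}&d2&52&\mm{07}{14 23 56}&g0\\
5&\mm{12}{34 05 67}&m2&21&\mm{04}{67 13 25}&k1&37&\mm{24}{35 01 67}&b2&53&\mm{14}{07 25 36}&h1\\
6&\mm{34}{12 56 07}&a2&22&\mm{67}{04 12 35}&j0&38&\mm{01}{24 36 57}&j2&54&\mm{07}{14 26 35}&i0\\
7&\mm{56}{34 02 17}&m3&23&\mm{04}{67 15 23}&l1&39&\mm{57}{01 46 23}&m0&55&\mm{14}{07 23 56}&g1\\
8&\mm{02}{56 14 37}&j3&24&\mm{67}{04 13 25}&k0&40&\mm{46}{57 02 13}&n1&56&\mm{07}{14 25 36}&h0\\
9&\mm{14}{02 36 57}&k3&25&\mm{04}{67 12 35}&j1&41&\mm{57}{46 03 12}&o0&57&\mm{14}{07 26 35}&i1\\
10&\mm{36}{14 25 07}&h3&26&\mm{12}{04 36 57}&l3&42&\mm{46}{57 01 23}&m1&58&\mm{35}{14 06 27}&f1\\
11&\mm{14}{36 05 27}&i2&27&\mm{36}{12 05 47}&f2&43&\mm{57}{46 02 13}&n0&59&\mm{27}{35 46 01}&d0\\
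12&\mm{05}{14 26 37}&k2&28&\mm{05}{36 24 17}&e3&44&\mm{46}{57 03 12}&o1&60&\mm{35}{27 04 16}&e1\\
13&\mm{26}{05 13 47}&e2&29&05&&45&\mm{12}{46 35 07}&b1&61&\mm{27}{35 14 06}&f0\\
14&\mm{13}{26 04 57}&i3&30&\mm{05}{13 46 27}&n3&46&\mm{07}{12 34 56}&a0&62&\mm{35}{27 46 01}&d1\\
15&\mm{04}{13 56 27}&o2&31&\mm{13}{05 24 67}&n2&47&\mm{12}{07 36 45}&c1&63&\mm{27}{35 04 16}&e0\\
\hline
\end{tabular}
\caption{The index $i$, the vertex $v_i$ of $\Gamma_4$, and the label of its orbit.}\label{t1}
\end{table}

\smallskip\noindent{\bf Step 2.} We give a Hamiltonian path for each orbit of $S_8$ on sets of two vertices.

There are two orbits in which both vertices are pairs, and four in which exactly one is. For marked matchings $(E,M)$ and $(E',M')$, the union of $M$ and $M'$ splits into alternating cycles, a common pair being a cycle of length two. The orbit is determined by the lengths of these cycles and by the cycles on which $E$ and $E'$ lie. If they lie on the same cycle, their distance along it also matters. This leaves $13$ orbits.

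Table~\ref{t2} lists all $19$ orbits, each with a Hamiltonian path whose ends belong to it. The only ends of subpaths that are not in Table~\ref{t1} are
\begin{gather*}
v_{256}=\mm{36}{25 04 17},\quad v_{257}=36,\quad v_{354}=23,\quad v_{355}=\mm{23}{16 04 57},\\
v_{409}=\mm{25}{47 06 13},\quad v_{410}=\mm{06}{25 14 37},\quad v_{412}=\mm{35}{14 02 67},\quad v_{413}=35.
\end{gather*}
Each row requires at most three adjacencies, which are read off from Lemma~\ref{model4}.
\end{proof}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|l|l|}
\hline
ends, or cycle lengths&position of $E$ and $E'$&Hamiltonian path\\
\hline
$E$ and $E'$&disjoint&$\up{1}{256},\ \dn{0}{257}$\\
&one common point&$\dn{354}{23},\ \up{355}{412},\ \dn{22}{413}$\\
\hline
$E$ and $(E',M')$&equal&$\up{1}{0}$\\
&disjoint, $E\in M'$&$\dn{56}{53},\ \up{2}{52},\ \up{57}{1}$\\
&disjoint, $E\notin M'$&$\dn{1}{53},\ \up{2}{52}$\\
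&one common point&$\dn{34}{19},\ \up{55}{18},\ \up{35}{54}$\\
\hline
$2,2,2,2$&distinct&$\dn{47}{51},\ \up{48}{50}$\\
\hline
$4,2,2$&equal&$\up{11}{50},\ \dn{10}{54},\ \up{51}{53}$\\
&on different $2$-cycles&$\up{3}{2}$\\
&exactly one on the $4$-cycle&$\up{49}{51},\ \dn{48}{52}$\\
&both on the $4$-cycle&$\dn{9}{51},\ \dn{46}{27},\ \up{47}{50},\ \up{10}{26}$\\
\hline
$4,4$&on the same cycle&$\up{4}{18},\ \up{35}{3},\ \dn{34}{19}$\\
&on different cycles&$\dn{49}{11},\ \dn{61}{50},\ \dn{10}{62}$\\
\hline
$6,2$&equal&$\up{11}{50},\ \dn{10}{56},\ \up{51}{55}$\\
&exactly one on the $6$-cycle&$\up{47}{51},\ \dn{46}{52}$\\
&both on it, one common point&$\dn{33}{3},\ \up{34}{53},\ \dn{2}{54}$\\
&both on it, disjoint&$\dn{0}{410},\ \dn{34}{1},\ \dn{409}{35}$\\
\hline
$8$&one common point&$\up{3}{53},\ \dn{2}{54}$\\
&disjoint&$\dn{49}{11},\ \up{61}{10},\ \up{50}{60}$\\
\hline
\end{tabular}
\caption{Hamiltonian paths in $\Gamma_4$. Indices are taken modulo $448$.}\label{t2}
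\end{table}

\section{The graph $\Pi_3$}\label{s6}

Again we start with a convenient model. Let $\Tr$ be the trace from $\FF_8$ to $\FF_2$.

\begin{lemma}\label{model3}
The additive group of hermitian $3\times3$ matrices over $\FF_4$ can be identified with $\FF_8^3$ in such a way that the matrices of rank one are
\begin{equation}\label{rk1}
(\mu^3,\mu,0),\qquad(\mu^3,0,\mu),\qquad(\mu^3,\mu,\mu)\qquad(0\neq\mu\in\FF_8),
\end{equation}
and $(a,y,z)$ is invertible if and only if
\begin{equation}\label{inv3}
a^7+\big(yz(y+z)\big)^7+\Tr\big(a(y^2+yz+z^2)^2\big)=1.
\end{equation}
\end{lemma}

\begin{proof}
Extend the conjugation of $\FF_4$ to $\FF_{64}$ by $\bar\xi=\xi^8$. Let $\beta_0,\beta_1,\beta_2$ be a basis of $\FF_{64}$ over $\FF_4$. The matrix $R=[\beta_j^{4^i}]_{i,j=0}^2$ is invertible. For hermitian $A$ over $\FF_4$, the matrix $RAR^*=[m_{ij}]$ is hermitian, and $m_{i+1,j+1}=m_{ij}^4$ with indices modulo $3$. Therefore,
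$$RAR^*=\begin{pmatrix}a&b^{32}&b\\ b^4&a^4&b^2\\ b^8&b^{16}&a^2\end{pmatrix}\qquad(a\in\FF_8,\ b\in\FF_{64}).$$
The map $A\mapsto(a,b)$ is additive and injective, so it is bijective by counting. Write $b=y+z\omega$ with $y,z\in\FF_8$, where $\omega^2+\omega+1=0$.

If $A=\xx\xx^*$ and $\xi=\sum_jx_j\beta_j$, then $(a,b)=(\xi^9,\xi^3)$. So the matrices of rank one are given by $(b^3,b)$ with $b^{21}=1$, that is, with $b\in\{\mu,\mu\omega,\mu+\mu\omega\}$ for some nonzero $\mu\in\FF_8$. This is~\eqref{rk1}. The determinant of $RAR^*$ is $a^7+b^{21}+b^{42}+\Tr(ab^{18})$. Here $b^9=y^2+yz+z^2$. The term $b^{21}+b^{42}$ is $0$ if $b^{21}\in\{0,1\}$, which means $yz(y+z)=0$, and it is $1$ otherwise.
\end{proof}

\begin{prop}\label{pi3}
The graph $\Pi_3$ is Hamilton-connected.
\end{prop}

\begin{proof}
Let $\FF_8=\FF_2(\alpha)$ with $\alpha^3=\alpha+1$. Write $c_2\alpha^2+c_1\alpha+c_0$ as the digit $4c_2+2c_1+c_0$, and write a triple as three digits. Addition is binary addition without carry. The powers $\alpha^0,\ldots,\alpha^6$ are $1,2,4,3,6,7,5$, and the trace of a digit is its parity. In~\eqref{rk1}, the pair $(\mu^3,\mu)$ runs through
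$$(1,1),\ (3,2),\ (4,3),\ (5,4),\ (6,5),\ (7,6),\ (2,7).$$

\smallskip\noindent{\bf Step 1.} We construct a Hamiltonian cycle.

The additive map $\rho(a,y,z)=(\alpha^3a,\alpha y,\alpha z)$ preserves~\eqref{rk1} and~\eqref{inv3}. So it is an automorphism of $\Pi_3$, and all its orbits have size seven. One orbit is represented by $100$. Every other orbit has a unique representative in which the first nonzero entry of $(y,z)$ is $1$. By~\eqref{inv3}, these representatives are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
last two digits&$01,\ 10,\ 11$&$12,\ 13$&$14,\ 15$&$16,\ 17$\\
\hline
first digit&$2,4,6$&$0,1,3,4,6$&$0,1,2,5,6$&$0,1,2,4,7$\\
\hline
\end{tabular}
\end{center}
Table~\ref{t3} contains one vertex $w_i$ from each of the $40$ orbits. The sum of any two consecutive entries is in~\eqref{rk1}, and so is $w_{39}+\rho^4w_0=166+763=605$. Hence, the rule $w_{i+40}=\rho^4w_i$ defines a Hamiltonian cycle $(w_i)_{i\in\mathbb Z_{280}}$.

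\begin{table}[ht]
\centering\small
\begin{tabular}{|rl|rl|rl|rl|}
\hline
0&$115$&10&$767=\rho^4 112$&20&$413$&30&$124=\rho\,612$\\
1&$312$&11&$364=\rho^4 717$&21&$216$&31&$622=\rho\,211$\\
2&$652=\rho^6 114$&12&$046=\rho^2 014$&22&$615$&32&$500=\rho^2 100$\\
3&$154=\rho^6 313$&13&$344=\rho^2 611$&23&$412$&33&$707=\rho^5 601$\\
4&$274=\rho^5 116$&14&$245=\rho^2 416$&24&$217$&34&$067=\rho^4 012$\\
5&$176=\rho^5 515$&15&$042=\rho^2 015$&25&$307=\rho^5 401$&35&$563=\rho^4 215$\\
6&$432=\rho^3 117$&16&$340=\rho^2 610$&26&$027=\rho\,016$&36&$160=\rho^4 410$\\
7&$237=\rho^3 514$&17&$241=\rho^2 417$&27&$126=\rho\,613$&37&$061=\rho^4 013$\\
8&$326=\rho\,113$&18&$705=\rho^6 201$&28&$620=\rho\,210$&38&$565=\rho^4 214$\\
9&$227=\rho\,716$&19&$614$&29&$025=\rho\,017$&39&$166=\rho^4 411$\\
\hline
\end{tabular}
\caption{The index $i$ and the vertex $w_i$ of $\Pi_3$, with the representative of its orbit.}\label{t3}
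\end{table}

\smallskip\noindent{\bf Step 2.} We give a Hamiltonian path for each type in Lemma~\ref{orbits}.

Since $w_{12}+w_{17}=207$, $w_5+w_{34}=111$, and $w_4+w_{11}=110$, these three pairs of vertices are adjacent. So the following are Hamiltonian paths.
\begin{enumerate}
\item[(a)] The path $\up10$ has adjacent ends.
\item[(b)] The path $\up{13}{17},\ \dn{12}{18}$ has $w_{18}=w_{13}+101+540$. Here $w_{13}+101=w_{14}$ is invertible, while $w_{13}+540=604=\rho^2701$ is singular.
\item[(c)] The path $\up{12}{34},\ \up{5}{11},\ \dn{4}{35}$ has $w_{35}=w_{12}+320+605$. Both $w_{12}+320=366=\rho^4711$ and $w_{12}+605=643=\rho^2712$ are singular.
\item[(d)] The path $\dn{11}{17},\ \up{12}{16}$ has $w_{11}+w_{16}=024=\rho\,012$, which is invertible.
\end{enumerate}
The claim follows from Lemma~\ref{orbits}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s7}

The three exceptions are not Hamilton-connected, since they have no Hamiltonian cycle. The graph $G_1$ is complete. Let $n\geq2$, and let $A,B$ be the prescribed ends. By~\eqref{sep}, we may assume that they lie in different fibres. Put $Q=|\FF|^{n-1}$. There are $(q-1)Q$ anisotropic fibres and $Q-1$ isotropic ones.

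\begin{proof}[Proof of Theorem~\ref{main} for $n=2$ and $q\geq4$]
The $q$ matrices of $H_2$ with a given last column $(b,c)\neq(0,0)$ differ pairwise by rank one. One of them is singular if $c\neq0$, and none is if $c=0$. So every fibre is a clique. If $c\neq c'$, then some $R\in H_2$ of rank one has the last column $(b'-b,c'-c)$. Translation by $R$ gives at least $q-2\geq2$ disjoint edges between $F(b,c)$ and $F(b',c')$. It gives at least $q-1\geq3$ if one of the fibres is isotropic.

Form a graph on the $N=qQ-1$ fibres by joining those with $c\neq c'$. Its minimum degree is $(q-1)Q-1\geq(N+1)/2$. By Ore's theorem~\cite{Ore}, a graph with $N$ vertices and minimum degree at least $(N+1)/2$ is Hamilton-connected. Order the fibres along a Hamiltonian path from the fibre of $A$ to the fibre of $B$, and apply Lemma~\ref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n=2$ and $q=3$]
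Here $Q\in\{3,9\}$. For $w\in\FF$, $0\neq b\in\FF$, $\beta,c\in\{1,-1\}$, and $t\in\FF_3$, put
$$U_w(\beta,c)=\begin{pmatrix}\beta+cw\bar w&cw\\ c\bar w&c\end{pmatrix},\qquad T_b(t)=\begin{pmatrix}t&b\\ \bar b&0\end{pmatrix}.$$
The vertices are partitioned into $Q$ four-cycles $U_w$ and $Q-1$ triangles $T_b$. Each triangle is a fibre, and each four-cycle consists of two fibres, which are opposite edges.

Let $\tau=w\bar b+b\bar w$ and $h(w,b)=T_b(\tau)$. Computing the determinant of the difference shows that the only neighbour of $U_w(\beta,c)$ in $T_b$ is $T_b(\tau+\beta-cb\bar b)$. Thus, two opposite vertices of $U_w$ are adjacent to $h(w,b)$, and the other two are matched with the remaining two vertices of $T_b$. This has three consequences.
\begin{enumerate}
\item[(1)] Each vertex of $U_w$ has a neighbour in $T_b$, and conversely.
\item[(2)] A path that avoids $U_w$ and visits the three vertices of $T_b$ consecutively uses an edge of $T_b$ at $h(w,b)$. This edge can be replaced by a path through all of $U_w$.
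\item[(3)] Let $b\neq b'$, $u\in T_b\setminus\{h(w,b)\}$, and $v\in T_{b'}$. Then some path from $u$ to $v$ traverses $T_b$, $U_w$, $T_{b'}$ in turn. Indeed, choose $y\in U_w$ whose neighbour in $T_{b'}$ is not $v$. Only one vertex of $U_w$ is adjacent to $u$, so $y$ has a neighbour $x$ on $U_w$ that is not adjacent to $u$. Traverse $U_w$ from $x$ to $y$.
\end{enumerate}

We grow two paths. If $A$ lies in a triangle, put $u=A$. Otherwise, start at $A$ and traverse its four-cycle, or only its fibre if $B$ lies on the same four-cycle. Then step to a vertex $u$ of a triangle that does not contain $B$. Say $u\in T_b$. Do the same from $B$, arriving in a different triangle. At least $Q-2$ four-cycles are untouched.

We can arrange that $u\neq h(w,b)$ for some untouched $U_w$. The map $w\mapsto h(w,b)$ takes each value $Q/3$ times. So this is automatic unless $Q=3$ and $A,B$ lie on different four-cycles. In that case, let $A\in U_{w'}$ and let $U_w$ be the untouched four-cycle. The two ways of traversing $U_{w'}$ from $A$ end at opposite vertices. They lead either to two different vertices of $T_b$, or both to $h(w',b)\neq h(w,b)$. So one of them is suitable.

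Now use (1) to extend the path from $B$. Traverse alternately a triangle other than $T_b$ and an untouched four-cycle other than $U_w$, until the last triangle other than $T_b$ is entered. This takes $Q-3$ four-cycles. Join the two paths by (3). At most two four-cycles remain, and (2) inserts them into two different triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n\geq3$]
We use induction on $n$. For $q=2$, the induction starts with Propositions~\ref{gamma4} and~\ref{pi3}. So we may assume that $n\geq5$ if $\FF=\FF_2$, and that $n\geq4$ if $q=2$ and $\FF=\FF_4$. Then Lemma~\ref{fibres} applies, and $G_{n-1}$ is Hamilton-connected.

The graph $G_{n-2}\square K_q$ is Hamilton-connected as well. If $G_{n-2}$ is $\Gamma_3$ or $\Pi_2$, this is Lemma~\ref{prism}. If $q=n=3$, the graph is $K_3\square K_2$, and Lemma~\ref{product} applies with $X=K_3$. In all other cases, $G_{n-2}$ is Hamilton-connected with at least three vertices, and Lemma~\ref{product} applies with $X=G_{n-2}$.

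Thus, the anisotropic fibres and the cells partition $G_n$ into Hamilton-connected parts, and $A,B$ lie in different parts. There are $p=(q-1)Q$ anisotropic fibres. There are $r=Q-1$ isotropic fibres, with $m=|\FF|^{n-2}\geq q$ cells each. Since $Q>q$,
$$r<p=qQ-Q<qQ-q\leq rm.$$
Regard the cells of each isotropic fibre as a clique, and the anisotropic fibres as the $p$ further vertices in Lemma~\ref{join}. That lemma orders the parts, beginning with the part of $A$ and ending with the part of $B$. By Lemma~\ref{fibres}, consecutive parts are joined by three disjoint edges. Lemma~\ref{chain} gives a Hamiltonian path from $A$ to $B$.
\end{proof}

\section{Proof of Theorem~\ref{gray}}\label{s8}

\begin{proof}
For $n\leq6$ there are finitely many inputs, and we store a path for each. For $n\geq7$, the algorithm follows the last proof recursively. We check that each choice in that proof takes time polynomial in $n$.

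The congruence in~\eqref{sep} and the matrices $P$ in Lemma~\ref{fibres} are found by Gaussian elimination. Fibres and cells are indexed by $O(n)$ field elements. We take them in lexicographic order, except for the changes at the two ends required in Lemma~\ref{join}. The next part is then computed from a bounded number of counters with $O(n)$ digits. Three disjoint edges to that part are given explicitly in the proof of Lemma~\ref{fibres}; in (iii), it suffices to try three fixed matrices $C$ and all $t$. In Lemma~\ref{chain} we take $j=k-1$, so the path is built from left to right.

An anisotropic fibre is traversed by one recursive call for $n-1$. A cell is traversed by $q$ successive calls for $n-2$, as in Lemma~\ref{product}. If both ends lie in one layer of the cell, then the last vertex of the first call is withheld and is printed after the other calls. That vertex is known in advance, and the vertex $z$ before it is the one printed most recently.

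A call starts a subcall only after its previous subcall has ended. So at most $n$ calls are active at any time, and the memory is polynomial. Each vertex is converted to the original coordinates by at most $n$ affine maps. Each call spends polynomial time before its first subcall, between two subcalls, and after its last subcall. Finally, a call with $n\leq6$ made by the recursion produces at least three vertices, and only the last of them can be withheld. Hence, only $O(n)$ calls are opened or closed between two printed vertices.
\end{proof}

\section{Neighbouring self-dual codes}\label{s9}

A connection between $\Gamma_n$ and self-dual codes of length $n+1$ was found in~\cite{OV}. We use a different one, which comes from the classical description of symmetric matrices inside a dual polar graph~\cite[Section~9.5]{BCN}. Every binary self-dual code of length $2n+2$ contains the all-one vector $\jj$. Two such codes are \emph{neighbours} if their intersection has dimension $n$. We call them \emph{opposite} if their intersection is $\langle\jj\rangle$.

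\begin{cor}
Let $n\geq2$, and let $C_0,C_1$ be opposite binary self-dual codes of length $2n+2$. The self-dual codes opposite to both $C_0$ and $C_1$ can be arranged in a cycle, with consecutive codes being neighbours, if and only if the length is at least $10$. In that case, they can also be listed in this way along a path with any two prescribed distinct ends.
\end{cor}

\begin{proof}
The dot product induces a nondegenerate alternate form on the $2n$-dimensional space $\jj^{\perp}/\langle\jj\rangle$. The self-dual codes correspond to its totally isotropic subspaces of dimension $n$. Choose dual bases in the images of $C_0$ and $C_1$, and write vectors as $(\xx,\yy)$ accordingly. The codes opposite to $C_1$ correspond to the subspaces $L_A=\{(\xx,A\xx):\xx\in\FF_2^n\}$ with $A$ symmetric, and $C_0$ corresponds to $A=0$. Since $\dim(L_A\cap L_B)=n-\rank(A-B)$, the neighbour graph on the codes opposite to both is $\Gamma_n$. The claim follows from Theorem~\ref{main}.
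\end{proof}

\end{document}
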